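\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\PU}{\mathbf{PU}}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\hb}{\mathrm{H}_\mathrm{b}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The norm of the cup square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the inequality $\|a\cup a\|\leq C\|a\|^2$ for the Gromov norm of cohomology classes of degree two: it is $13/36$. The same constant is optimal when the intersection form of a closed four-manifold is compared with its simplicial volume. For a Hermitian Lie group of even rank, this gives the norm of the square of the K\"ahler class up to a factor $13/12$. For tube domains of rank two we find the exact value. In particular, the Euler class of flat $\Sp_4(\RR)$-bundles has norm $1/24$.
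\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a topological space and let $a$ be a class in its real singular cohomology. The \textbf{Gromov norm} of $a$ is
$$\|a\|=\inf\big\{\|c\|_\infty : c \text{ is a cocycle representing } a\big\}\in[0,+\infty].$$
The same formula defines a semi-norm on bounded cohomology $\hb^\bullet$, and it applies to groups as well as to spaces. If $a$ is a class of top degree on a closed oriented manifold $M$, then $|\langle a,[M]\rangle|\leq\|a\|\cdot\|M\|$ whenever $\|a\|$ is finite, where $\|M\|$ is the simplicial volume~\cite{Gromov}. Thus every computation of the norm of a characteristic class yields an inequality of Milnor--Wood type~\cite{Milnor,Wood}.

\medskip

Norms in degree two are well understood, because they can be tested on surfaces~\cite{BargeGhys}. For instance, the norm of the K\"ahler class is known for all Hermitian symmetric spaces~\cite{DomicToledo,CO03}. Classes of higher degree are often obtained from these as cup products, and the definition gives $\|a\cup b\|\leq\|a\|\cdot\|b\|$. Bucher~\cite{Bucher} found that for the two area classes of a product of hyperbolic planes the true factor is $2/3$. Heuer and L\"oh~\cite{HeuerLoeh} showed that the same factor governs the cross product of any two homology classes of degree two.

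These results leave open the corresponding problem for the square $a^2=a\cup a$, which is the case needed for intersection forms, for the first Pontryagin class of a plane bundle and for the volume of a K\"ahler surface. For the K\"ahler class of $\PU(2,1)$, for example, Pieters~\cite{Pieters} placed the ratio $\|a^2\|/\|a\|^2$ between $2/9$ and $1$. We determine the best constant that is valid for all classes.

\begin{thmintro}\label{thm:main}
For every space $X$ and every class $a$ in $\hh^2(X,\RR)$ or in $\hb^2(X,\RR)$,
$$\|a^2\|\leq\frac{13}{36}\,\|a\|^2 .$$
In both cases the constant is optimal, already among finite simplicial complexes.
\end{thmintro}

The inequality holds with the same proof in the continuous (bounded) cohomology of topological groups. For manifolds, we obtain the following.

\begin{thmintro}\label{thm:manifolds}
Let $M$ be a closed oriented four-manifold and let $a\in\hh^2(M,\RR)$ have finite norm. Then
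$$\big|\langle a^2,[M]\rangle\big|\leq\frac{13}{36}\,\|a\|^2\,\|M\|,$$
and the constant is optimal among smooth manifolds.
\end{thmintro}

The proof has two independent parts.

\medskip

\textbf{(i)}~\emph{Find a small representative of $a^2$.} If $a$ is represented by a cocycle $c$ of norm one, then the alternation of $c\cup c$ is one third of a Pfaffian and can be as large as $5/12$. We lower it by the coboundary of an explicit, non-linear function of~$c$. This function compares the largest values that the Pfaffian can take on the two sides of a given tetrahedron (Sections~\ref{sec:five} and~\ref{sec:correction}).

\smallskip

\textbf{(ii)}~\emph{Show that no coboundary does better.} We exhibit two cocycles on the four-simplex whose faces cancel when they are taken in the proportion $3:5$ (Section~\ref{sec:cycle}). They can therefore be glued into a closed pseudo-manifold. The resulting cocycle is only simplicial, and its sup-norm need not bound the Gromov norm of its class. It almost does so on a suitable branched cover (Section~\ref{sec:covers}).

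\bigskip

Let now $G$ be a connected simple Lie group of Hermitian type with finite centre and real rank $r$. Let $\kappa\in\hh^2(G,\RR)$ be its K\"ahler class in continuous cohomology, for the metric of minimal holomorphic sectional curvature $-1$. Then $\|\kappa\|=r\pi$ by~\cite{DomicToledo,CO03}.

\begin{thmintro}\label{thm:kaehler}
We have
$$\frac43\Big\lfloor\frac{r^2}{4}\Big\rfloor\pi^2\ \leq\ \|\kappa^2\|\ \leq\ \frac{13}{36}\,r^2\pi^2 .$$
If $G$ is of tube type and rank two, that is, locally isomorphic to $\SO(2,q)$ with $q\geq3$, then $\|\kappa^2\|=4\pi^2/3$.
\end{thmintro}

For even $r$ the two bounds differ by the factor $13/12$. We do not determine the exact value for the groups not covered by the second statement.

The norm of the Euler class of flat $\GL_4^+(\RR)$-bundles is $1/16$ by a theorem of Bucher and Monod~\cite{BucherMonod}. The case $q=3$ above shows that a parallel symplectic form lowers it.

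\begin{thmintro}\label{thm:sp4}
The Euler class in $\hh^4(\Sp_4(\RR),\RR)$ has norm $1/24$. Hence the Euler number of a flat $\Sp_4(\RR)$-bundle over a closed oriented four-manifold $M$ is at most $\|M\|/24$ in absolute value. This bound is attained over every product of two closed oriented hyperbolic surfaces.
\end{thmintro}

\section{General notation}

All cohomology has real coefficients. We write $x_+=\max(x,0)$ and set once and for all
$$m=\frac{13}{12}.$$
The vertex set of the standard four-simplex is $I=\{0,1,2,3,4\}$, and its elements are read modulo~$5$.

A cochain is \textbf{alternating} if permuting the vertices of a simplex multiplies its value by the sign of the permutation. The signed average $\Alt$ over all permutations is a cochain map onto the alternating cochains. It does not increase the sup-norm and it induces the identity in ordinary and in bounded cohomology. Norms can thus be computed with alternating cocycles.

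We refer to~\cite{Frigerio,Gromov} for these facts and for simplicial volume, and to~\cite{Monod} for continuous bounded cohomology.

\section{Cocycles on five points}\label{sec:five}

Let $\cZ$ be the polytope of alternating cocycles $c\colon I^3\to[-1,1]$. For $c\in\cZ$ we put $g_{ii}=0$ and
$$g_{ij}=\sgn(i,j,k,l,n)\,c(k,l,n)\qquad\text{where } I=\{i,j,k,l,n\}.$$
Row $i$ of the antisymmetric matrix $g$ records the restriction of $c$ to the face $I\setminus\{i\}$, and the cocycle relation on that face says that this row sums to zero. In other words, $\cZ$ is identified with the set of \textbf{flows} on the complete graph on $I$ which are conserved at each vertex and bounded by one on each edge. Define
$$P=g_{12}g_{34}-g_{13}g_{24}+g_{14}g_{23}.$$

\begin{lem}\label{lem:pfaffian}
Permuting the vertices multiplies $P$ by the sign of the permutation, and $\Alt(c\cup c)(0,1,2,3,4)=P/3$.
\end{lem}

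\begin{proof}
The flow of $c\circ\pi$ is $\sgn(\pi)\,g\circ\pi$, and $P$ is even in $g$. View $g$ as an element of $\Lambda^2H$, where $H\subset\RR^I$ is the hyperplane of sum zero. Then $P$ is a coordinate of $\frac12 g\wedge g\in\Lambda^4H$, and $\Lambda^4H$ is the sign representation. Next,
$$P=c(0,1,2)c(0,3,4)-c(0,1,3)c(0,2,4)+c(0,1,4)c(0,2,3).$$
Among the $120$ terms in the alternation of $c(0,1,2)c(2,3,4)$, the $24$ terms with a given middle vertex therefore add up to $8P$.
\end{proof}

\begin{defn}
Given $c\in\cZ$ and $i\in I$, let $M_i^+$ and $M_i^-$ be the maxima of $P$ and of $-P$ over all elements of $\cZ$ whose flow has the same row $i$ as that of $c$.
\end{defn}

Thus $M_i^+\geq P$. An odd relabelling of the vertices exchanges the roles of $M^+$ and $M^-$, while replacing $g$ by $-g$ changes nothing. We shall use the coordinates
$$s_i=g_{i,i+1},\qquad t_i=g_{i+1,i-1},\qquad u_i=1-s_i\geq0 .$$
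Conservation at the vertex $i$ reads
\begin{equation}\label{eq:cons}
t_{i-1}-t_{i+1}=u_i-u_{i-1},
\end{equation}
and computing the Pfaffian on the vertices $0,1,2,3$ gives
\begin{equation}\label{eq:P}
P=s_0s_2+t_4s_1-t_1t_2 .
\end{equation}
The rotation of indices and the reflection $s_i\mapsto s_{-i-1}$, $t_i\mapsto t_{-i}$ come from even permutations, combined in the second case with $g\mapsto-g$. They preserve $P$, and we refer to them as \textbf{dihedral symmetry}.

Row $4$ is $(g_{40},g_{41},g_{42},g_{43})=(s_4,-t_0,t_3,-s_3)$. A flow is determined by this row together with $u_0,u_1,u_2$, since by~\eqref{eq:cons}
\begin{equation}\label{eq:param}
t_1=t_3-u_1+u_2,\qquad t_2=t_0-u_1+u_0,\qquad t_4=t_3-u_4+u_0-u_1+u_2 .
\end{equation}
When this is substituted in~\eqref{eq:P}, the terms that are quadratic in $u_0,u_1,u_2$ cancel:
\begin{equation}\label{eq:row}
P=s_4+t_3-t_0t_3-t_3u_0-t_0u_2-(s_4-t_0)u_1 .
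\end{equation}
In particular,
\begin{equation}\label{eq:M}
M_4^+\leq s_4+t_3-t_0t_3\qquad\text{if } s_4\geq t_0\geq0\text{ and } t_3\geq0 .
\end{equation}

\begin{lem}\label{lem:rows}
Consider the four off-diagonal entries of row $i$.
\begin{enumerate}
\item If three of them are $\geq0$, or three of them are $\leq0$, then $M_i^\pm\leq1$.
\item Suppose that they are $p,p',-q,-q'$ in some order, with $p\geq p'\geq0$ and $q\geq q'\geq0$. Then
$$M_i^\pm\leq p+p'-p'q'\leq1+z(1-z)\qquad\text{for } z=p'\text{ and for } z=q'.$$
\end{enumerate}
In all cases $|P|\leq\max(M_i^+,M_i^-)\leq5/4$.
\end{lem}

\begin{proof}
(1) Let $g_{ij},g_{ik},g_{il}$ be these entries. Their absolute values add up to that of the fourth entry, hence to at most one. The claim follows from
\begin{equation}\label{eq:three}
|P|\leq|g_{ij}||g_{kl}|+|g_{ik}||g_{jl}|+|g_{il}||g_{jk}| .
\end{equation}

(2) Replacing $g$ by $-g$ if necessary, we can assume $p'\geq q'$. Relabel the vertices so that $i=4$ and $(s_4,t_3,t_0)=(p,p',q')$. Then~\eqref{eq:M} bounds one of the two maxima by $p+p'-p'q'$. After the transposition of the vertices $0$ and $2$ we have $(s_4,t_3,t_0)=(p',p,q')$, so the other one is at most $p+p'-pq'\leq p+p'-p'q'$. Finally $p+p'=q+q'\leq1+q'$, and $q'(1-p')\leq z(1-z)$ for both values of $z$.
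\end{proof}

The value $P=5/4$ occurs for $s_i=1$, $t_i=1/2$.

\section{The correction by a coboundary}\label{sec:correction}

The upper bound in Theorem~\ref{thm:main} rests on the following inequality.

\begin{prop}\label{prop:key}
For every $c\in\cZ$ we have
$$\sum_{i\in I}(M_i^--m)_+\ \leq\ \sum_{i\in I}\big(\max(M_i^+,m)-P\big).$$
\end{prop}

We prepare the proof with an elementary estimate. The \textbf{weight} of a step between two numbers $x,y\in[0,1]$ is
$$\Big(|x-y|\min(x,y)-\tfrac1{12}\Big)_+ .$$

\begin{lem}\label{lem:run}
Let $1/\sqrt3\leq T\leq1$. The steps of a finite monotone sequence in $[0,T]$ have total weight at most $T^2/4-1/12$.
\end{lem}

\begin{proof}
Suppose that $k\geq1$ steps have positive weight. The corresponding products $|x-y|\min(x,y)$ are the areas of $k$ rectangles placed side by side under the diagonal of $[0,T]^2$. They leave uncovered $k+1$ right isosceles triangles whose legs add up to $T$. Their total area is thus at most $\frac{k}{2(k+1)}T^2$. It remains to note that
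$$\frac{k}{2(k+1)}T^2-\frac{T^2}4=\frac{k-1}{4(k+1)}T^2\leq\frac{k-1}{12}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $e_i=(M_i^--m)_+$ and $E=\sum_ie_i$. It suffices to establish one of the two inequalities
$$\text{(a)}\quad E\leq5(m-P),\qquad\qquad\text{(b)}\quad E\leq\sum_i(M_i^+-P).$$
By Lemma~\ref{lem:rows} we have $e_i\leq1/6$, so (a) holds if $P\leq11/12$. We assume from now on that $P>11/12$.

Orient each edge in the direction of the flow, and arbitrarily if the flow vanishes on it. Call a vertex \textbf{balanced} if exactly two edges leave it.

\medskip
\noindent\emph{Case 1: some vertex is not balanced.}
The out-degrees add up to $10$, so at least two vertices are not balanced. By Lemma~\ref{lem:rows}(1) we have $e_i=0$ at these vertices, and $P\leq1$. Thus (a) holds unless $E>5/12$, which we now assume. There are then exactly three balanced vertices. Each of them has $e_i>1/12$, that is $M_i^->7/6$, and
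\begin{equation}\label{eq:twothirds}
\sum_{i\text{ balanced}}(M_i^--1)>\frac23 .
\end{equation}
Since $0.21\cdot0.79<1/6$, Lemma~\ref{lem:rows}(2) shows that every edge at a balanced vertex carries more than $0.21$. By conservation, neither of the two remaining vertices has out-degree $0$ or $4$. So one of them, $A$, has three outgoing edges, and the other one, $B$, has three incoming edges. Each of these two triples of edges carries a total of at most one.

Suppose first that the edge between them goes from $B$ to $A$. Then the three edges entering $B$ come from the balanced vertices; let $z_i$ be their flows. We have $z_i<0.58<7/12$, while the total flow leaving $i$ is at least $M_i^->7/6$ by Lemma~\ref{lem:rows}(2). Hence $z_i$ is the smaller of the two flows leaving $i$, and $M_i^--1\leq z_i(1-z_i)$. Since $\sum z_i\leq1$, we have $\sum z_i(1-z_i)\leq2/3$. This contradicts~\eqref{eq:twothirds}.

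Therefore the edges entering $B$ come from $A$ and from two balanced vertices $x,y$. The vertex $A$ sends flow to two of the three balanced vertices, hence to one of $x,y$, say $x$, and $0\leq g_{Ax}<0.79$. By~\eqref{eq:three},
$$P\leq g_{AB}+g_{xB}+0.79\,g_{yB}<1-0.21^2<1-\tfrac1{60}.$$
Thus $5(m-P)>1/2\geq E$ and (a) holds.

\medskip

If all vertices are balanced, the orientation is the regular tournament on five vertices, which is unique up to isomorphism. After relabelling, all $s_i$ and $t_i$ lie in $[0,1]$. We distinguish according to the parity of this relabelling.

\medskip
\noindent\emph{Case 2: the relabelling is odd.}
By~\eqref{eq:P}, the original value of $P$ equals $t_1t_2-s_0s_2-t_4s_1$, and likewise after rotating the indices. Hence $P\leq1$. Moreover $P>11/12$ forces $t_i>11/12$ and then $s_i<1/11$ for all $i$. Lemma~\ref{lem:rows}(2) gives $M_i^\pm<12/11$. Thus $E<5/12$ and (a) holds.

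\medskip
\noindent\emph{Case 3: the relabelling is even.}
We can then work in the new labels. We claim that
\begin{equation}\label{eq:weight}
e_i\ \leq\ \text{the weight of the step between } t_{i-1}\text{ and } t_{i+1}.
\end{equation}
By dihedral symmetry we can take $i=4$ and $d=t_3-t_0\geq0$, so that $s_3=s_4+d$. Transposing the vertices $0$ and $2$ exchanges $s_4$ and $t_3$ in row $4$. Now~\eqref{eq:M} gives
$$M_4^-\leq t_3+s_4-t_0s_4=s_3+t_0(1-s_3)+t_0d\leq1+t_0d,$$
which is~\eqref{eq:weight}. Hence $E$ is at most the total weight of the cyclic sequence
$$t_4,\ t_1,\ t_3,\ t_0,\ t_2 .$$
Call this sequence \emph{steep} if it has two consecutive steps in the same direction whose lengths have product greater than $1/12$.

\smallskip

\emph{Suppose that the sequence is not steep.} We prove (b). Put $w_j=u_jt_{j+3}$. If $t_4\geq t_1$, then $t_4-t_1\leq u_0$ by~\eqref{eq:cons}, and so
$$(t_4-t_1)t_1=(t_4-t_1)t_3+(t_4-t_1)(t_1-t_3)\leq w_0+\tfrac1{12}.$$
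Thus $e_0\leq w_0$. If $t_4\leq t_1$, the reflection gives $e_0\leq w_4$. Rotating and summing, we obtain $E\leq2\sum_jw_j$.

Next we check that $s_0+s_2+t_4\geq1$. Suppose not. If $s_1\leq s_0$, then~\eqref{eq:P} gives $P\leq s_0(s_2+t_4)\leq1/4$, and similarly if $s_1\leq s_2$. If $s_1$ exceeds both $s_0$ and $s_2$, then $t_1t_2\geq(s_1-s_2)(s_1-s_0)$ by~\eqref{eq:param}, whence $P\leq s_1(s_0+s_2+t_4-s_1)\leq1/4$. This contradicts $P>11/12$.

Now replace $u_0$ and $u_2$ by zero, keeping row $4$ and $u_1$. By~\eqref{eq:param}, the entries $t_1,t_2,t_4$ become
$$t_1-u_2,\qquad t_2-u_0,\qquad t_4-u_0-u_2,$$
and these lie in $[-1,1]$ by what we just checked. By~\eqref{eq:row}, the value of $P$ increases by $w_0+w_2$. Thus $M_4^+-P\geq w_0+w_2$. Rotating and summing, $\sum_i(M_i^+-P)\geq2\sum_jw_j$, and (b) follows.

\smallskip

\emph{Suppose that the sequence is steep.} We prove (a). Rotating~\eqref{eq:row} by one and using~\eqref{eq:cons}, we find
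\begin{align*}
P&=1+(1-t_4)(t_1-u_2)-t_4u_1-t_1u_3-u_4s_2\\
&=1+(1-t_4)t_3-u_1-t_1u_3-u_4s_2 .
\end{align*}
Together with dihedral symmetry, these two expressions give
\begin{equation}\label{eq:chords}
P\leq1+(1-t_i)t_j\quad\text{for all } i\neq j,\qquad\text{and}\qquad P\leq1+(1-t_4)t_3-u_1 .
\end{equation}
We can assume that $t_4>t_1>t_3$ and $(t_4-t_1)(t_1-t_3)>1/12$, so that $t_4-t_3>1/\sqrt3$. We claim that there are $T,z\in[0,1]$ and $x\geq0$ with
\begin{equation}\label{eq:Tzx}
T-z>\frac1{\sqrt3},\qquad E\leq\frac{T^2}2-\frac16+2x,\qquad P\leq1+(1-T)z-x .
\end{equation}
If the cyclic sequence consists of two monotone runs, let $T$ and $z$ be its maximum and minimum, put $x=0$, and apply Lemma~\ref{lem:run} and~\eqref{eq:chords}. Otherwise $t_3<t_0>t_2<t_4$. In that case take $T=t_4$, $z=t_3$ and $x=t_0-t_2$. By~\eqref{eq:cons} we have $x\leq u_1$, so~\eqref{eq:chords} gives the bound on $P$. Lowering $t_0$ to $\max(t_2,t_3)$ decreases the total weight by at most $2x$ and produces two monotone runs with maximum $T$. This gives the bound on $E$ and proves~\eqref{eq:Tzx}.

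Since $1/\sqrt3>4/7$, we conclude that
$$E-5(m-P)\leq\frac{T^2}2+5(1-T)\Big(T-\frac47\Big)-\frac7{12}\leq\frac{505}{882}-\frac7{12}<0,$$
where the middle expression is maximal at $T=55/63$.
\end{proof}

Let $y$ be an alternating cocycle on $\{1,2,3,4\}$ with values in $[-1,1]$. It extends to an element of $\cZ$, for instance by doubling a vertex. The numbers $M_0^\pm$ of an extension depend only on $y$, and we define
$$\beta(y)=\frac15\Big((M_0^+-m)_+-(M_0^--m)_+\Big).$$
The function $\beta$ is bounded. It is also continuous, because the fibres of a linear surjection of polytopes vary continuously. For $c\in\cZ$, write $d_ic$ for its restriction to $I\setminus\{i\}$, identified with $\{1,2,3,4\}$ in increasing order.

\begin{cor}\label{cor:local}
For every $c\in\cZ$ we have $\big|P-\sum_{i=0}^4(-1)^i\beta(d_ic)\big|\leq m$.
\end{cor}

\begin{proof}
The permutation that moves $i$ to the first place has sign $(-1)^i$. Hence
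$$5(-1)^i\beta(d_ic)=(M_i^+-m)_+-(M_i^--m)_+,$$
and the upper bound is a restatement of Proposition~\ref{prop:key}. The expression changes sign under odd permutations, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorems~\ref{thm:main} and~\ref{thm:manifolds}]
Let $c$ be a bounded alternating cocycle representing $a$, rescaled so that $\|c\|_\infty\leq1$. Evaluating $c$ on the two-dimensional faces of a singular four-simplex yields an element of $\cZ$. In the same way a singular three-simplex yields a cocycle $y$ on four points, and we let $b$ be the bounded cochain with value $\beta(y)$. By Lemma~\ref{lem:pfaffian} and Corollary~\ref{cor:local}, the representative
$$\Alt(c\cup c)-\tfrac13\,db$$
of $a^2$ has sup-norm at most $m/3=13/36$. The same formula applies to continuous homogeneous cochains on a topological group. Evaluation on fundamental cycles gives the inequality of Theorem~\ref{thm:manifolds}.
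\end{proof}

\section{An extremal cycle}\label{sec:cycle}

Let $c',c''\in\cZ$ correspond to the following two flows. For $c'$, take $s_i=1$ and $t_i=1/3$ for all $i$. For $c''$, take
$$g_{12}=g_{03}=g_{34}=g_{40}=1,\qquad g_{2j}=g_{j1}=\tfrac13\quad\text{for } j=0,3,4 .$$
Then $P(c')=11/9$ and $P(c'')=1$. The five faces of $c'$ are all alike, and three faces of $c''$ are their mirror images. The other two faces of $c''$ will disappear because they have an orientation-reversing symmetry. Such symmetries are used in the same way in~\cite{BucherMonod}.

\begin{prop}\label{prop:cycle}
There are a finite set $\Omega$, a map $\omega\mapsto c_\omega$ from $\Omega$ to $\cZ$, signs $\epsilon\colon\Omega\to\{\pm1\}$ and involutions $\gamma_0,\ldots,\gamma_4$ of $\Omega$ such that:
\begin{enumerate}
\item $\gamma_i$ reverses $\epsilon$ and preserves $d_ic_\omega$;
\item the average of $\epsilon(\omega)P(c_\omega)$ over $\Omega$ is $13/12$.
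\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega$ consist of eight copies of $\{\pm1\}\times\mathrm{Sym}(I)$. For $\omega=(\eta,\pi)$, put $\epsilon(\omega)=\sgn(\pi)$ and $c_\omega=\eta\,c\circ\pi$, where $c=c'$ on three of the copies and $c=c''$ on the other five. By Lemma~\ref{lem:pfaffian}, the average in (2) is
$$\frac18\Big(3\cdot\frac{11}9+5\Big)=\frac{13}{12}.$$
The involution $\gamma_i$ exists as soon as the formal sum $\sum_\omega\epsilon(\omega)[d_ic_\omega]$ vanishes. By symmetry, it is enough to check this for $i=0$. For $c\in\cZ$ and $j\in I$, consider the formal sum
$$\phi_j(c)=\sum_{\eta=\pm1}\ \sum_{\pi(0)=j}\sgn(\pi)\,\big[d_0(\eta\,c\circ\pi)\big].$$
In terms of flows, this is the signed sum of all rearrangements of row $j$ and of its negative. It vanishes if two off-diagonal entries of that row are equal. Hence $\phi_1(c'')=\phi_2(c'')=0$.

The even permutations $(0\,1\,2\,3\,4)$ and $(0\,3\,4)$ preserve $c'$ and $c''$ respectively. Thus $\sum_j\phi_j(c')=5\phi_0(c')$ and $\sum_j\phi_j(c'')=3\phi_0(c'')$. Finally, row $0$ is
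$$\big(1,-\tfrac13,\tfrac13,-1\big)\ \text{ for } c',\qquad\big(\tfrac13,-\tfrac13,1,-1\big)\ \text{ for } c''.$$
These differ by a transposition, so $\phi_0(c'')=-\phi_0(c')$. The total is $(3\cdot5-5\cdot3)\phi_0(c')=0$.
\end{proof}

\section{Branched covers and the semi-norm}\label{sec:covers}

We now glue simplices according to the involutions $\gamma_i$, unfolding the result so that short loops in the links of vertices can be filled. Highly branched pseudo-manifolds of this kind were constructed by Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS}. We use a group-theoretical result of Otto which has exactly the form that we need.

Let $\Gamma$ be a group generated by involutions $\gamma_i$, $i\in I$. For $\alpha\subseteq I$, write $\Gamma_\alpha$ for the subgroup generated by the $\gamma_i$ with $i\in\alpha$. A \textbf{coset cycle} of length $\ell\geq2$ is a cyclic sequence $(h_j,\alpha_j)_{j\in\ZZ/\ell}$ of elements of $\Gamma$ and subsets of $I$ such that, for every $j$,
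$$h_{j+1}\in h_j\Gamma_{\alpha_j}\qquad\text{and}\qquad h_j\Gamma_{\alpha_{j-1}\cap\alpha_j}\cap h_{j+1}\Gamma_{\alpha_j\cap\alpha_{j+1}}=\varnothing .$$

\begin{thm}[Otto~\cite{Otto12,Otto18}]\label{thm:otto}
Given a finite family of involutions of a finite set $\Omega$ and an integer $k$, there is a finite group $\Gamma$ with a corresponding family of involutive generators, which acts on $\Omega$ through the given involutions and has no coset cycle of length at most $k$.
\end{thm}

Fix $k>6$ and apply this to Proposition~\ref{prop:cycle}, writing the action on the right. The absence of coset cycles of length two means that
\begin{equation}\label{eq:inter}
\Gamma_\alpha\cap\Gamma_{\alpha'}=\Gamma_{\alpha\cap\alpha'}.
\end{equation}
Let $K$ be the following finite connected simplicial complex. Its vertices of type $i$ are the cosets $h\Gamma_{I\setminus\{i\}}$. Each $h\in\Gamma$ defines a four-simplex $[h]$ spanned by its five cosets and oriented by their types. The other simplices are the faces of these. By~\eqref{eq:inter}, the simplices $[h]$ and $[h']$ share their vertices with types in $J\subseteq I$ if and only if $h^{-1}h'\in\Gamma_{I\setminus J}$.

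\begin{lem}\label{lem:chord}
Let $3\leq\ell\leq k$. Let $v$ and $w_j$, $j\in\ZZ/\ell$, be vertices of $K$ such that each set $\{v,w_{j-1},w_j\}$ lies in a simplex. Then $\{v,w_{j-1},w_j,w_{j+1}\}$ lies in a simplex for some $j$.
\end{lem}

\begin{proof}
Choose $[h_j]$ containing $v,w_{j-1},w_j$, and let $\alpha_j$ be the complement of the types of $v$ and $w_j$. Then $h_{j+1}\in h_j\Gamma_{\alpha_j}$. Since this is not a coset cycle, some intersection $h_j\Gamma_{\alpha_{j-1}\cap\alpha_j}\cap h_{j+1}\Gamma_{\alpha_j\cap\alpha_{j+1}}$ contains an element $h$. The simplex $[h]$ contains the four vertices.
\end{proof}

The next statement is a combinatorial Gauss--Bonnet argument, as in small cancellation theory and in~\cite{JS}.

\begin{prop}\label{prop:norm}
If $c$ is an alternating simplicial two-cocycle on $K$ with values in $[-1,1]$, then its class $a\in\hh^2(K,\RR)$ satisfies $\|a\|\leq(1-6/k)^{-1}$.
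\end{prop}

\begin{proof}
By Hahn--Banach and rational approximation, it suffices to test $a$ on integral singular cycles. Such a cycle is carried by closed oriented surfaces glued from its triangles, and a component of genus $n$ uses at least $(4n-4)_+$ of them. We therefore have to show that
\begin{equation}\label{eq:surface}
|\langle a,f_*[\Sigma]\rangle|\leq(1-6/k)^{-1}(4n-4)_+
\end{equation}
for every map $f\colon\Sigma\to K$ from a closed connected oriented surface of genus $n$. We can assume that $f$ is simplicial.

Call \emph{diagram} a closed oriented surface, possibly empty or disconnected, which is glued from copies of non-degenerate triangles of $K$ along matching sides. Any surface glued from triangles and mapped simplicially to $K$ gives rise to a diagram, as follows. In each non-degenerate triangle, draw a tripod ending at the midpoints of the sides. In each triangle mapped onto an edge, join the midpoints of the two non-degenerate sides. After discarding circles, this is an embedded trivalent graph. Cap off its regular neighbourhood with discs and take the dual triangulation. This operation keeps exactly the non-degenerate triangles. It preserves the value of $c$ and does not increase the sum of the genera of the components.

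Among all diagrams of total genus at most $n$ on which $c$ takes the value $\langle a,f_*[\Sigma]\rangle$, choose one with the least number of triangles. We claim that all its vertices have degree greater than $k$. Suppose that a vertex $v$ has degree $\ell\leq k$. As the triangles are non-degenerate, $\ell\geq2$ and the corners at $v$ belong to $\ell$ distinct triangles $(v,w_{j-1},w_j)$. If $\ell\geq3$, choose $j$ by Lemma~\ref{lem:chord} and replace
$$(v,w_{j-1},w_j),\ (v,w_j,w_{j+1})\qquad\text{by}\qquad(v,w_{j-1},w_{j+1}),\ (w_{j-1},w_j,w_{j+1}).$$
The map to $K$ remains simplicial, and the cocycle relation shows that the value of $c$ is unchanged. Repeat this until $v$ has degree two. The last two triangles at $v$ cancel; remove them and identify their outer sides. Passing again to a diagram, we contradict minimality. This proves the claim.

A component of genus $n'$ with $F$ triangles and $V$ vertices now satisfies $kV\leq3F$ and $F=2V+4n'-4$. Hence $(1-6/k)F\leq4n'-4$. Summing over the components and using $|c|\leq1$ gives~\eqref{eq:surface}.
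\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:main}]
Fix $\omega\in\Omega$. On the simplex $[h]$, whose vertices are identified with $I$ through their types, place the cocycle $c_{\omega h}$. Two simplices which share a triangle with types $J$ differ by an element of $\Gamma_{I\setminus J}$, and by Proposition~\ref{prop:cycle}(1) the generators of this group preserve the value on $J$. We thus obtain a simplicial cocycle on $K$ with values in $[-1,1]$. Let $a_\omega$ be its class. The chain
$$z_\omega=\sum_{h\in\Gamma}\epsilon(\omega h)[h]$$
is a cycle, since $[h]$ and $[h\gamma_i]$ share their $i$th face and have opposite signs. By Lemma~\ref{lem:pfaffian},
$$\langle a_\omega^2,z_\omega\rangle=\frac13\sum_{h\in\Gamma}\epsilon(\omega h)P(c_{\omega h}).$$
The average of this quantity over $\omega$ is $\frac{13}{36}|\Gamma|$ by Proposition~\ref{prop:cycle}(2). Together with Proposition~\ref{prop:norm}, this shows that for some $\omega$
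\begin{equation}\label{eq:example}
\langle a_\omega^2,z_\omega\rangle\geq\frac{13}{36}\,|\Gamma|,\qquad\|z_\omega\|_1=|\Gamma|,\qquad\|a_\omega\|\leq(1-6/k)^{-1}.
\end{equation}
In particular $\|a_\omega^2\|\geq13/36$, and we let $k$ tend to infinity. For bounded cohomology, take the bounded class of a representative of $a_\omega$ of almost minimal sup-norm. Its square has semi-norm at least $\|a_\omega^2\|$.
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:manifolds}]
We use a standard realization argument, compare~\cite{CrowleyLoeh}. By Thom's theorem~\cite{Thom}, the integral class $[z_\omega]$ of~\eqref{eq:example} equals $f_*[M]$ for a closed connected oriented smooth four-manifold $M$ and a map $f\colon M\to K$. Connected sums with $\mathbf{S}^1\times\mathbf{S}^3$, followed by finitely many surgeries on loops, make $f$ an isomorphism on fundamental groups without changing $f_*[M]$. By Gromov's mapping theorem~\cite{Gromov}, such a map preserves the $\ell^1$-semi-norm in homology. Thus $\|M\|\leq|\Gamma|$. The class $a=f^*a_\omega$ satisfies $\langle a^2,[M]\rangle\geq\frac{13}{36}|\Gamma|$ and $\|a\|\leq(1-6/k)^{-1}$.
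\end{proof}

\section{The square of the K\"ahler class}

We use three known facts. First, if $\kappa_1,\kappa_2$ are the area classes of the two factors of $\SL_2(\RR)\times\SL_2(\RR)$, then
\begin{equation}\label{eq:bucher}
\|\kappa_1\cup\kappa_2\|=\tfrac23\pi^2,
\end{equation}
and correspondingly $\|M\|=6\chi(M)$ for a product $M$ of two closed oriented hyperbolic surfaces~\cite{Bucher}.

Second, the symmetric space of $G$ contains a totally geodesic holomorphic product of $r$ discs of curvature $-1$ (the polydisc theorem, see~\cite{Wolf}). It is the orbit of a subgroup locally isomorphic to $\SL_2(\RR)^r$.

Third, suppose that $G$ is of tube type. The Maslov index $\iota$ is an invariant alternating cocycle on pairwise transverse triples of the Shilov boundary, with values in $\{-r,-r+2,\ldots,r\}$, and $\pi\iota$ represents $\kappa$; see~\cite{CO01,CO03,BurgerIozzi}. Through an orbit map, we view $\iota$ as an $L^\infty$-cocycle on $G^3$. Such cocycles compute continuous bounded cohomology together with its semi-norm and its cup product~\cite{Monod}.

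\begin{proof}[Proof of Theorem~\ref{thm:kaehler}]
The upper bound follows from the inequality of Theorem~\ref{thm:main} for continuous cochains, since $\|\kappa\|=r\pi$.

For the lower bound, let one copy of $\SL_2(\RR)$ act diagonally on $p=\lfloor r/2\rfloor$ factors of the polydisc and another one on the remaining $r-p$ factors. (Finite coverings do not affect norms.) Then $\kappa$ pulls back to $p\kappa_1+(r-p)\kappa_2$. Since $\kappa_1^2=\kappa_2^2=0$, the class $\kappa^2$ pulls back to $2p(r-p)\,\kappa_1\cup\kappa_2$. Pull-backs do not increase norms, so~\eqref{eq:bucher} gives
$$\|\kappa^2\|\geq\tfrac43\,p(r-p)\,\pi^2=\tfrac43\lfloor r^2/4\rfloor\,\pi^2 .$$

Suppose now that $G$ is of tube type and $r=2$. Then $c=\iota/2$ represents $\kappa/2\pi$ and takes its values in $\{-1,0,1\}$. At almost every five-tuple, the corresponding Pfaffian $P$ is therefore an integer. Lemma~\ref{lem:rows} gives $|P|\leq5/4$, hence $|P|\leq1$. By Lemma~\ref{lem:pfaffian} we get $\|\kappa^2\|\leq(2\pi)^2/3$, which matches the lower bound.
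\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp4}]
The compact dual of the Siegel space of genus two is a quadric threefold. Thus $\hh^4(\Sp_4(\RR),\RR)$ is spanned by $\kappa^2$, and the Euler class is a multiple of it. Up to sign, the Euler class of the standard representation of $\SL_2(\RR)$ is the area class divided by $4\pi$. On the block-diagonal subgroup $\SL_2(\RR)\times\SL_2(\RR)$, the Euler class of $\Sp_4(\RR)$ therefore restricts to $\kappa_1\cup\kappa_2/16\pi^2$, while $\kappa^2$ restricts to $2\kappa_1\cup\kappa_2$. Hence the Euler class is $\kappa^2/32\pi^2$. By Theorem~\ref{thm:kaehler}, its norm is $1/24$.

Finally, let $M=\Sigma_1\times\Sigma_2$ be a product of closed oriented hyperbolic surfaces. Lifts of their holonomies to $\SL_2(\RR)$ define flat plane bundles with Euler numbers $\pm\chi(\Sigma_i)/2$, see~\cite{Milnor}. Their product is a flat $\Sp_4(\RR)$-bundle over $M$ whose Euler number has absolute value $\chi(M)/4=\|M\|/24$.
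\end{proof}

\end{document}
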